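\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\LL}{{\bf L}}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varphi}
\newcommand{\id}{{\bf 1}}
\newcommand{\ii}{\infty}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\MIN}{\operatorname{MIN}}
\newcommand{\lb}[1]{\|#1\|_{{\bf L}b}}

\begin{document}

\title[Projective multinormed spaces and left ideals]{Projective generalized multinormed spaces\\ via left ideals of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helemskii and Oikhberg described the free and the projective $\LL$-spaces, where $\LL$ is a given normed space. We give short, self-contained proofs of their theorems. The building blocks are realized inside $\LL^*$, where they amplify to the left ideals $\bb(\LL)Q$ generated by finite rank contractive projections. The only estimate then required is the axiom of an $\LL$-space, and projectivity is handled without freeness. In a supplement we show that, for every $\LL$, a metrically projective $\LL$-space is itself a sum of building blocks. This answers a question of the same authors.
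\end{abstract}

\maketitle
\parindent=0pt
\parskip=3pt

\section*{Introduction}

A $p$-multinorm on a linear space $E$ is a norm on $\ell_p\ot E$ which respects the action of operators on $\ell_p$ \cite{DLOT}. Replacing $\ell_p$ by $L_p(X)$, or by any normed space $\LL$, one arrives at $\LL$-spaces \cite{Hizv,HO}. The main theorem of Helemskii and Oikhberg \cite[Theorem 3.7]{HO} describes the metrically and the extremely projective $\LL$-spaces in terms of ``well composed'' ones. These are the $\oplus_1$-sums of minimal spaces $Z^*$, with $Z\subset\LL$ finite-dimensional and contractively complemented. Our purpose is to give a simpler proof of that theorem.

Descriptions of this kind go back to Grothendieck \cite{Gro} for Banach spaces and to Blecher \cite{Ble} for operator spaces. Oikhberg \cite{Oik} constructed projective $p$-multinormed spaces, with the help of $\e$-nets and approximation by sublattices. The method of \cite{HO}, used before in \cite{Hsb,Hmat,NS}, is categorical. One identifies $Z\ot E$ isometrically with the space of $\LL$-bounded operators from $Z^*$ to $E$, and assembles free objects for a functor $\odot$. One then introduces admissible morphisms, projectivity and asymptotic projectivity relative to a functor, and compares these notions, for $\odot$ and a second functor $\odot^0$, with the original ones.

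We work instead in the single space $\LL^*$. Every tensor $u\in\LL\ot E$ defines an operator $\LL^*\to E$, whose amplification is the multiplication $a\mapsto a\cdot u$ (Section \ref{s:ideals}). Each block $Z^*$ sits in $\LL^*$ and amplifies to a left ideal generated by a projection. So a well composed space has generators which can be used like the unit vectors of $\ell_1$. We need neither the exact norm computation of \cite{HO}, with its Auerbach bases, nor any auxiliary notion of projectivity.

In Section \ref{s:free} we read off the criterion \cite[Theorem 2.15]{HO}: {\it $\odot$-free spaces exist exactly when the subspaces defining $\odot$ are finite-dimensional.} It is not used afterwards.

In Section \ref{s:proj} we prove the main theorem, by one argument for both kinds of projectivity: {\it retracts (near-retracts) of well composed spaces are metrically (extremely) projective; if $\LL$ is properly presented, the converse holds, and every $\LL$-space is a strict quotient of a well composed one} (Theorem \ref{t:main}). The only preparatory statement is Proposition \ref{p:gen}. We then specialize to $L_p(X)$.

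Several ingredients are borrowed. A finite-dimensional form of our identity \eqref{eq:key} occurs inside the proof of \cite[Proposition 2.9]{HO}, and an operator on a single block is lifted by lifting a tensor in the proof of \cite[Theorem 3.7(i)]{HO}. Covering a space by a sum indexed by its unit ball is the classical argument for $\ell_1$. The algebraic model is the projectivity of a left ideal generated by an idempotent.

Section \ref{s:any} is a supplement, and is not needed for the results of \cite{HO}. There we show that {\it for every $\LL$, the metrically projective $\LL$-spaces are precisely the well composed ones} (Theorem \ref{t:any}). For one-dimensional $\LL$ this is Helemskii's description of metrically projective normed spaces \cite[Theorem 3.5]{Hsb}. The general case appears to be new, and it settles the question in \cite[Remark 3.11]{HO}.

\section{$\LL$-spaces and left ideals of operators}\label{s:ideals}

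Scalars are real or complex. Tensor products and direct sums are algebraic, and $B(N)$ is the closed unit ball of a normed space $N$. We fix a normed space $\LL\neq0$ and write $\bb$ for the algebra of bounded operators on it. This algebra acts on $\LL\ot E$ by $a\cdot(\xi\ot x)=a\xi\ot x$. The {\it amplification} $\va_\ii=\id_\LL\ot\va$ of a linear operator $\va$ commutes with the action, and determines $\va$. The next three definitions recall the notions of \cite{HO}.

\begin{definition}
An {\it $\LL$-space} is a linear space $E$ with a norm on $\LL\ot E$ (an {\it $\LL$-norm}) satisfying
\begin{equation}\label{eq:axiom}
\|a\cdot u\|\le\|a\|\,\|u\|\qquad(a\in\bb,\ u\in\LL\ot E).
\end{equation}
For an operator $\va$ between $\LL$-spaces put $\lb{\va}=\|\va_\ii\|$. We call $\va$ {\it $\LL$-contractive} or {\it $\LL$-isometric} when $\va_\ii$ is contractive or isometric. We call it {\it $\LL$-coisometric} ({\it $\LL$-strictly coisometric}) when $\va_\ii$ maps the open (closed) unit ball onto the open (closed) unit ball.
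\end{definition}

By homogeneity, $\LL$-strictly coisometric operators are $\LL$-coisometric.

\begin{definition}
An $\LL$-space $P$ is {\it metrically projective} if, whenever $\tau:G\to E$ is $\LL$-strictly coisometric and $\va:P\to E$ has $\lb{\va}<\ii$, there is $\psi:P\to G$ with $\tau\psi=\va$ and $\lb{\psi}=\lb{\va}$. It is {\it extremely projective} if, for such $\va$, any $\LL$-coisometric $\tau$ and any $\e>0$, there is $\psi$ with $\tau\psi=\va$ and $\lb{\psi}<\lb{\va}+\e$.

We call $P$ a {\it retract} of $W$ if some $\LL$-contractive $\sigma:W\to P$ has an $\LL$-contractive right inverse. We call it a {\it near-retract} if some $\LL$-contractive $\sigma:W\to P$ has, for each $\e>0$, a right inverse $\rho$ with $\lb{\rho}<1+\e$.
\end{definition}

The {\it $\oplus_1$-sum} $(\oplus_iE_i)_1$ of $\LL$-spaces is their direct sum, with the norm $\|(u_i)\|=\sum_i\|u_i\|$ on $\oplus_i(\LL\ot E_i)$. For a normed space $Z$, we regard $\xi\ot f\in\LL\ot Z^*$ as the operator $\eta\mapsto f(\eta)\xi$. Then $\LL\ot Z^*$ consists of the bounded finite rank operators $Z\to\LL$, and $\bb$ acts by composition. The operator norm, which is the injective tensor norm, makes $Z^*$ an $\LL$-space, denoted by $\MIN(Z^*)$.

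\begin{definition}
Let $\QQ$ be the set of contractive finite rank projections on $\LL$. An $\LL$-space is {\it well composed} if, up to an $\LL$-isometric isomorphism, it is $(\oplus_i\MIN(Z_i^*))_1$, where each $Z_i$ is the range of some $Q_i\in\QQ$. The space $\LL$ is {\it properly presented} if each finite subset of $\LL$ lies in the range of some $Q\in\QQ$.
\end{definition}

For $u\in\LL\ot E$ define $\widehat u:\LL^*\to E$ by $\widehat u(f)=(f\ot\id_E)u$. Then
\begin{equation}\label{eq:key}
\widehat u_\ii(a)=a\cdot u\qquad(a\in\LL\ot\LL^*\subset\bb),
\end{equation}
since for $a=\xi\ot f$ and $u=\eta\ot x$ both sides equal $f(\eta)\,\xi\ot x$.

If $Q\in\QQ$ has range $Z$, embed $Z^*$ in $\LL^*$ by $g\mapsto gQ$. The amplification of this map is $T\mapsto TQ$. Its range is the left ideal $\bb Q$, and it is isometric because $Q$ maps $B(\LL)$ onto $B(Z)$. Thus the well composed space $W$ built from a family $(Q_i)$ in $\QQ$ is a direct sum of subspaces of $\LL^*$, and
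\[
\LL\ot W=(\oplus_i\,\bb Q_i)_1 .
\]
Let $e_i\in\LL\ot W$ be the projection $Q_i$, placed in the $i$-th summand. Note that $\|e_i\|\le1$ and $Q_i\cdot e_i=e_i$.

\begin{proposition}\label{p:gen}
Let $W$ be as above, and let $E$ be an $\LL$-space.

$(i)$ An operator $\va:W\to E$ is determined by the tensors $\va_\ii e_i$.

$(ii)$ For every bounded family $u_i\in\LL\ot E$ there is $\va:W\to E$ with $\va_\ii e_i=Q_i\cdot u_i$ and $\lb{\va}\le\sup_i\|u_i\|$.
\end{proposition}

\begin{proof}
(i) Every $(a_i)\in\LL\ot W$ equals $\sum_ia_i\cdot e_i$.

(ii) Put $\va((f_i))=\sum_i\widehat{u_i}(f_i)$. By \eqref{eq:key}, $\va_\ii((a_i))=\sum_ia_i\cdot u_i$. Now apply \eqref{eq:axiom}.
\end{proof}

\section{Free $\LL$-spaces}\label{s:free}

Let $L^\nu$, $\nu\in\Lambda$, be the ranges of contractive projections $Q^\nu$ on $\LL$. Put $\odot E=\prod_\nu B(L^\nu\ot E)$. An $\LL$-contractive operator acts on such products coordinatewise, through its amplification. An $\LL$-space ${\bf F}$ is {\it $\odot$-free with the base $M$} if there are bijections, natural in $E$, between the $\LL$-contractive operators ${\bf F}\to E$ and the maps $M\to\odot E$. Such a map is just a family
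\begin{equation}\label{eq:family}
u_{t,\nu}\in B(L^\nu\ot E),\qquad(t,\nu)\in M\times\Lambda.
\end{equation}
For empty $M$ the zero space is free.

\begin{theorem}\label{t:free}
Let $M\ne\emptyset$. A $\odot$-free $\LL$-space with the base $M$ exists if and only if every $L^\nu$ is finite-dimensional. In that case it is the $\oplus_1$-sum of the spaces $\MIN((L^\nu)^*)$ over $(t,\nu)\in M\times\Lambda$.
\end{theorem}

\begin{proof}
If all $L^\nu$ are finite-dimensional, build $W$ from $Q_{t,\nu}=Q^\nu$. The map $\va\mapsto(\va_\ii e_{t,\nu})$ takes $\LL$-contractive operators $W\to E$ to families \eqref{eq:family}. It is natural in $E$, and bijective by Proposition \ref{p:gen}.

For the converse we follow the idea of \cite[Proposition 2.8]{HO}. Let ${\bf F}$ be free, and let $\id_{\bf F}$ correspond to $(w_{t,\nu})$. By naturality, $\va:{\bf F}\to E$ corresponds to $(\va_\ii w_{t,\nu})$. Fix $t,\nu$, write $w_{t,\nu}=\sum_{k=1}^n\xi_k\ot x_k$, and let $E$ be the scalar field, with $\LL\ot E=\LL$. Every vector in $B(L^\nu)$ then has the form $\sum_k\va(x_k)\xi_k$. Hence $\dim L^\nu\le n$.
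\end{proof}

\section{Projective $\LL$-spaces}\label{s:proj}

\begin{theorem}[Helemskii--Oikhberg]\label{t:main}
$(i)$ For any $\LL$, retracts of well composed $\LL$-spaces are metrically projective, and their near-retracts are extremely projective.

$(ii)$ For properly presented $\LL$, both converse statements hold.

$(iii)$ For properly presented $\LL$, each $\LL$-space $E$ admits an $\LL$-strictly coisometric operator $\pi:W\to E$ with $W$ well composed.
\end{theorem}

\begin{proof}
(i) Take $c=1$ in the metric case, and any $c>1$ in the extreme case. We are given a well composed $W$, an $\LL$-contractive $\sigma:W\to P$, and a right inverse $\rho$ of $\sigma$ with $\lb{\rho}\le c$. Let $\va:P\to E$ and $\tau:G\to E$ be as in the definition of projectivity.

Put $u_i=(\va\sigma)_\ii e_i$, and choose $v_i\in\LL\ot G$ with $\tau_\ii v_i=u_i$ and $\|v_i\|\le c\|u_i\|\le c\lb{\va}$. Let $\chi:W\to G$ be the operator which Proposition \ref{p:gen} assigns to $(v_i)$. Then $(\tau\chi)_\ii e_i=Q_i\cdot u_i=u_i$, so $\tau\chi=\va\sigma$. Hence $\psi=\chi\rho$ satisfies $\tau\psi=\va$, and
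\[
\lb{\va}\le\lb{\psi}\le c^2\lb{\va}.
\]

(iii) A tensor involves only finitely many vectors of $\LL$, so for each $u\in B(\LL\ot E)$ there is $Q_u\in\QQ$ with $Q_u\cdot u=u$. Build $W$ from $(Q_u)$. Proposition \ref{p:gen} gives an $\LL$-contractive $\pi:W\to E$ with $\pi_\ii e_u=u$ for all $u\in B(\LL\ot E)$. As $\|e_u\|\le1$, it is $\LL$-strictly coisometric.

(ii) Apply (iii) to the projective space $P$, and lift $\id_P$ across $\pi$.
\end{proof}

This completes the proof of the main theorem. We next recover its specialization \cite[Theorem 3.10]{HO}. Let $X$ be a $\sigma$-finite measure space, $1\le p\le\ii$ and $1/p+1/q=1$. Let $\LL$ be $L_p(X)$ or its dense subspace $L_p^0(X)$ of simple functions. Call an $\LL$-space {\it standard} if it is an $\oplus_1$-sum of spaces $\MIN(\ell_q^{n_i})$, with finite $n_i\le\dim\LL$.

\begin{corollary}\label{c:Lp}
Let $\LL$ be $L_p(X)$ or $L_p^0(X)$.

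$(i)$ Every $\LL$-space is an $\LL$-coisometric image of a standard one. For $L_p^0(X)$ the operator can be taken $\LL$-strictly coisometric.

$(ii)$ The extremely projective $\LL$-spaces are exactly the near-retracts of standard ones. Retracts of standard spaces are metrically projective, and for $L_p^0(X)$ the converse holds.
\end{corollary}

\begin{proof}
Let $\mathcal A\subset\QQ$ consist of the averaging projections onto the spans of finitely many disjoint characteristic functions in $\LL$. (For $p=\ii$, average with respect to an equivalent finite measure.) Their ranges are isometric to $\ell_p^n$, and all finite $n\le\dim\LL$ occur. So standard spaces are well composed, and (ii) follows from (i) as in Theorem \ref{t:main}. Any finitely many simple functions are fixed by some $Q\in\mathcal A$. Thus for $L_p^0(X)$ we obtain (i) by choosing $Q_u\in\mathcal A$ in the proof above.

For $L_p(X)$ we add a correction term, as in \cite[Lemma 3.8]{HO}. Build $W$ from the projections $Q$, indexed by all pairs $(Q,u)\in\mathcal A\times B(\LL\ot E)$, and take an $\LL$-contractive $\pi:W\to E$ with $\pi_\ii e_{Q,u}=Q\cdot u$. Tensors $u=\xi\ot x$ with $Q\xi=\xi\ne0$ show that $\pi$ is onto. So any $u$ of norm one can be written as $\sum_k\xi_k\ot\pi y_k$, and for every $Q\in\mathcal A$ it has the preimage
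\[
e_{Q,u}+\sum_k(\xi_k-Q\xi_k)\ot y_k .
\]
By \eqref{eq:axiom} and the Hahn--Banach theorem, $\|\xi\ot y_k\|$ is proportional to $\|\xi\|$. As simple functions are dense, a suitable $Q$ makes the last sum as small as we wish. Hence $\pi$ is $\LL$-coisometric.
\end{proof}

\section{Metric projectivity for an arbitrary base space}\label{s:any}

Part (iii) of Theorem \ref{t:main} fails for $\LL=L_1(0,1)$ \cite[Proposition 3.12]{HO}. Nevertheless, the metric half of part (ii) needs no hypothesis on $\LL$, and no retracts. To see this, we replace the ideals $\bb Q$ by arbitrary cyclic modules.

Let $P$ be an $\LL$-space, and let $u\in\LL\ot P$ have norm one. Write $u=\sum_{k=1}^n\xi_k\ot x_k$, with both systems linearly independent, and put $[u]=\operatorname{span}\{x_k\}$; this is the range of $\widehat u$. An operator in $\bb$ can take any prescribed values on the $\xi_k$, so $\LL\ot[u]=\bb\cdot u$. We equip $[u]$ with the $\LL$-norm
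\[
\|v\|_u=\inf\{\|a\|:a\in\bb,\ a\cdot u=v\}.
\]
Clearly $\|v\|_u\ge\|v\|$ and $\|u\|_u=1$. If two tensors $u,v$ of norm one satisfy $\|v\|_u=\|u\|_v=1$, then $[u]$ and $[v]$ are the same subspace with the same $\LL$-norm.

\begin{proposition}\label{p:sum}
A metrically projective $\LL$-space $P$ is $\LL$-isometrically isomorphic to an $\oplus_1$-sum of spaces of the form $[u]$.
\end{proposition}

\begin{proof}
Call a tensor of norm one {\it extremal} if it is an extreme point of $B(Z\ot P)$ for some finite-dimensional $Z\subset\LL$. We first show that every $v\in\LL\ot P$ of norm one is a convex combination of extremal tensors.

The addition map $(\oplus_{\|u\|=1}[u])_1\to P$ is $\LL$-strictly coisometric. An $\LL$-contractive right inverse embeds $P$ $\LL$-isometrically in this sum. Choose a finite-dimensional $Z$ with $v\in Z\ot P$. Let $S$ be the finite support of $v$ in the sum, and let $N$ consist of the tensors in $Z\ot P$ supported in $S$. As $\dim N<\ii$, our $v$ is a convex combination of extreme points of $B(N)$. These are extreme in $B(Z\ot P)$ as well. Indeed, if a unit vector of an $\ell_1$-sum is supported in $S$ and is the midpoint of two vectors of the unit ball, then both of them are supported in $S$.

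Now choose extremal tensors $u_i$ so that the $[u_i]$ list, without repetition, all the $\LL$-spaces $[v]$ with $v$ extremal. By the preceding paragraph, the addition map $(\oplus_i[u_i])_1\to P$ is still $\LL$-strictly coisometric. Let $\rho=(\rho_i)$ be an $\LL$-contractive, hence $\LL$-isometric, right inverse.

Let $v$ be extremal, with corresponding subspace $Z$. The tensors $v_i=(\rho_i)_\ii v$ lie in $Z\ot P$ and add up to $v$, and
\[
1\le\sum_i\|v_i\|\le\sum_i\|v_i\|_{u_i}\le1 .
\]
So the numbers $t_i(v):=\|v_i\|=\|v_i\|_{u_i}$ add up to $1$, and extremality gives $v_i=t_i(v)v$. Consequently:

(a) $\rho_ix=t_i(v)x$ for all $x\in[v]$;

(b) if $t_i(v)>0$, then $[v]\subset[u_i]$ and $\|v\|_{u_i}=1$.

Suppose $t_i(v)>0$. Applying (a) to both $v$ and $u_i$, at a nonzero vector of $[v]$, we get $t_j(u_i)=t_j(v)$ for all $j$. If also $t_j(v)>0$, then (b) gives $\|u_i\|_{u_j}=1$, and by symmetry $\|u_j\|_{u_i}=1$, so $j=i$. Therefore $t_i(u_i)=t_i(v)=1$.

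Put $J=\{i:t_i(u_i)=1\}$. We have shown that each $[v]$, with $v$ extremal, lies in some $[u_i]$ with $i\in J$. Hence these $[u_i]$ span $P$. By (a), on each of them $\rho$ is the inclusion of the $i$-th summand. Thus $\rho$ maps $P$ onto $(\oplus_{i\in J}[u_i])_1$.
\end{proof}

\begin{proposition}\label{p:cyclic}
If $[u]$ is metrically projective, then $Z=\operatorname{span}\{\xi_k\}$ is the range of some $Q\in\QQ$, and $[u]$ is $\LL$-isometrically isomorphic to $\MIN(Z^*)$.
\end{proposition}

\begin{proof}
Let $c>1$, and let $Y\supset Z$ be a finite-dimensional subspace of $\LL$. Define $\tau:Y^*\to[u]$ by $\tau g=\sum_kg(\xi_k)x_k$, so that $\tau_\ii T=\sum_kT\xi_k\ot x_k$ for $T:Y\to\LL$. Give $Y^*$ the $\LL$-norm
\[
T\mapsto\max\{\|\tau_\ii T\|_u,\ c^{-1}\|T\|\}.
\]
Then $\tau$ is $\LL$-strictly coisometric: if $\|v\|_u\le1$, write $v=a\cdot u$ with $\|a\|\le c$, and take $T=a|_Y$. Let $\rho$ be an $\LL$-contractive right inverse of $\tau$. The tensor $R_{Y,c}=\rho_\ii u$ lies in $Z\ot Y^*$, so it is an operator $Y\to Z$, of norm at most $c$. It fixes every $\xi_k$, because $\tau_\ii R_{Y,c}=u$.

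We finish with a standard compactness argument. Direct the pairs $(Y,c)$ by increasing $Y$ and decreasing $c$, and take an ultrafilter containing all tails. As $\dim Z<\ii$, the limit $Q\xi=\lim R_{Y,c}\,\xi$ along this ultrafilter exists for each $\xi\in\LL$. It defines a contractive projection onto $Z$.

Finally, for $Y=Z$ the operator $\tau$ is bijective, and $\|\tau_\ii T\|_u$ is the infimum of the norms of the extensions of $T$ to $\LL$. This equals $\|T\|$, as the extension $TQ$ shows.
\end{proof}

\begin{theorem}\label{t:any}
For every $\LL$, an $\LL$-space is metrically projective if and only if it is well composed.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{t:main}(i). For the other, decompose the space by Proposition \ref{p:sum}. Each summand is metrically projective: extend an operator on it by zero, lift, and restrict. So Proposition \ref{p:cyclic} applies.
\end{proof}

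We conclude with the question of \cite[Remark 3.11]{HO}. Here we use a classical fact: for $1\le p\le\ii$, every $n$-dimensional contractively complemented subspace of $L_p(X)$ is isometric to $\ell_p^n$. See \cite{Tz,Lac}; for $p=\ii$ this is the description of finite-dimensional $1$-injective spaces. An $L_p(X)$-space $E$ is regarded as an $L_p^0(X)$-space by restricting its norm to $L_p^0(X)\ot E$.

\begin{corollary}
Every metrically projective $L_p(X)$-space is standard. In particular, it is metrically projective as an $L_p^0(X)$-space.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{t:any} and the quoted fact. Restriction of the norm takes standard $L_p(X)$-spaces to standard $L_p^0(X)$-spaces, so Corollary \ref{c:Lp}(ii) gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ble} D.~P.~Blecher, {\it The standard dual of an operator space}, Pacific J. Math. {\bf 153} (1992), 15--30.

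\bibitem{DLOT} H.~G.~Dales, N.~J.~Laustsen, T.~Oikhberg and V.~G.~Troitsky, {\it Multi-norms and Banach lattices}, Dissertationes Math. {\bf 524} (2017).

\bibitem{Gro} A.~Grothendieck, {\it Une caract\'erisation vectorielle-m\'etrique des espaces $L^1$}, Canad. J. Math. {\bf 7} (1955), 552--561.

\bibitem{Hsb} A.~Ya.~Helemskii, {\it Metric freeness and projectivity for classical and quantum normed modules}, Sb. Math. {\bf 204} (2013); numbering as in arXiv:1112.5750.

\bibitem{Hmat} A.~Ya.~Helemskii, {\it Projective and free matricially normed spaces}, arXiv:1706.00627.

\bibitem{Hizv} A.~Ya.~Helemskii, {\it Multi-normed spaces based on non-discrete measures and their tensor products}, Izv. Math. {\bf 82} (2018).

\bibitem{HO} A.~Ya.~Helemskii and T.~Oikhberg, {\it Free and projective generalized multinormed spaces}, arXiv:2109.01786.

\bibitem{Lac} H.~E.~Lacey, {\it The isometric theory of classical Banach spaces}, Springer, 1974.

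\bibitem{NS} N.~T.~Nemesh and S.~M.~Shteiner, {\it Metric and topological freedom for operator sequence spaces}, arXiv:1306.4843.

\bibitem{Oik} T.~Oikhberg, {\it Injectivity and projectivity in $p$-multinormed spaces}, arXiv:1707.07640.

\bibitem{Tz} L.~Tzafriri, {\it Remarks on contractive projections in $L_p$-spaces}, Israel J. Math. {\bf 7} (1969), 9--15.

\end{thebibliography}

\end{document}
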